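\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Hopf-Galois Structures on Function Fields]
{Hopf-Galois Structures on Function Fields and the Theorems of Hurwitz and Klein}
\author{Claude}
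\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L/K$ be an extension of degree $n$ of complex function fields in
one variable, not necessarily normal, and let $g$ be the genus of $L$.
We show that if $L/K$ admits a Hopf-Galois structure, of any type, and
$g \geq 2$, then $n \leq 84(g-1)+O(g^{24/25})$. Thus Hurwitz's bound
for Galois extensions persists, with the same constant, up to an error
term which we show to be unavoidable. If $g \leq 1$ and $n$ is large,
then either the normal closure of $L/K$ has genus at most $1$, or $L/K$
belongs to one of six explicit families, in each of which we determine
exactly the extensions that are Hopf-Galois. In particular, up to
linear changes of variable, the only polynomials of large degree
defining Hopf-Galois extensions are $x^n$, the Chebyshev polynomials,
and $(x^m-1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

In the Galois theory of Chase and Sweedler \cite{CS}, a Hopf algebra
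takes over the role of the Galois group. Greither and Pareigis
\cite{GP} determined what this means for a separable extension $L/K$ of
degree $n$. Let $E$ be the normal closure of $L/K$, and regard
$G=\Gal(E/K)$ as a group of permutations of the $n$ embeddings of $L$
into $E$. Then $L/K$ has a Hopf-Galois structure precisely when $G$
normalises some regular group $N$ of permutations of these embeddings.
Many extensions which are not normal have this property. Two basic
problems are to recognise them, and to find out how much of the
behaviour of Galois extensions they retain.

Work on the first problem has mostly proceeded by restricting the
degree. Childs \cite{Ch89} settled the case of prime degree, and Crespo
and Salguero \cite{CrS} the degrees $p^2$ and $2p$. Byott and
Martin-Lyons \cite{BML} proved that $G$ has derived length at most $4$
when $n$ is squarefree, and they listed the possible groups $G$ when
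$n=pq$ for odd primes $q$ and $p=2q+1$. Darlington \cite{Dar} extended
their list to all products of two distinct odd primes. These results
depend on a knowledge of the groups $N$ of order $n$ and of the
transitive subgroups of their holomorphs. For general $n$ no such
knowledge is available.

In this paper we place no restriction on $N$ or on the factorisation of
$n$. We work instead with a particular kind of field, namely function
fields in one variable over $\CC$. Here Galois extensions are governed
by two classical results. Write $g$ for the genus of $L$. If $g \geq 2$
then $n \leq 84(g-1)$, by a theorem of Hurwitz \cite{Hur}. If $g=0$ and
$n>60$ then, by Klein's classification \cite{Klein}, the extension is
given by one of the rational functions $x^m$ and $x^m+x^{-m}$. Nothing
of the sort holds for arbitrary extensions, since any function field
has subfields of every sufficiently large index.

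We show that both results have counterparts for Hopf-Galois extensions.
Our main result, Theorem \ref{main}, describes the Hopf-Galois
extensions of large degree for which $n>84(g-1)$. It implies that
$$ n \leq 84(g-1)+O(g^{24/25}) $$
for every Hopf-Galois extension with $g \geq 2$, the implied constant
being absolute (Theorem \ref{hurwitz}). The error term cannot be
omitted, or even replaced by $O(g^\theta)$ with $\theta<\frac12$. When
$g \leq 1$ and $n$ is large, we find that $E$ also has genus at most
$1$, apart from the six families of rational functions in Table
\ref{families}. In three of these families, the existence of a
Hopf-Galois structure depends on the prime factors of the degree. It
follows that only finitely many permutation groups which are not
metabelian occur in any given genus (Corollary \ref{metab}), and we
obtain a complete list of the polynomials of large degree which define
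Hopf-Galois extensions (Corollary \ref{polys}).

The closest earlier results come from the study of primitive monodromy
groups begun by Guralnick and Thompson \cite{GT}. A primitive group
with a regular normal subgroup gives a Hopf-Galois extension, and for
such groups there are lower bounds for $g$ which are linear in $n$,
with known exceptions. These come from \cite{GT, Neu, Shih}; see the
account of Neftin and Zieve \cite[\S3]{NZ}, which records, for example,
the bound $g>n/1024$ in the affine case. We take from this literature
the use of fixed point ratios in the Riemann-Hurwitz formula \cite{GT,
Gur}. The idea of comparing the ramification of a cover with that of a
Galois cover is also important in \cite{NZ}.

Our groups $G$ need not be primitive and need not contain $N$, and
their non-trivial elements may fix half of the points however large $n$
is. We therefore pass to a limit along a sequence of extensions, and
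factor out of the fundamental group all the elements which fix a
positive proportion of the points. Hurwitz's numerical argument then
applies unless the quotient is finite. In that case we prove that $N$
has an abelian normal subgroup of bounded index, and this leads, by way
of Kummer theory, to the six families. The classification of finite
simple groups is used only to obtain the exponent $24/25$.

\section{Preliminaries}

We keep the notation $L/K$, $n$, $E$, $G$ of the introduction, and
write $X$ for the set of $K$-embeddings of $L$ into $E$. By \cite{GP}
(see also \cite[Chapter 2]{Ch00}), the Hopf-Galois structures on $L/K$
are in bijection with the regular subgroups $N$ of $\Perm(X)$ which are
normalised by $G$. We call $L/K$ {\em Hopf-Galois} if there is such an
$N$, and {\em almost classically Galois} if $N$ can be chosen inside
$G$. Given a Hopf-Galois extension, we always fix one such $N$, and put
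$\Gamma=NG$.

For a permutation $\gamma$ of a finite set $X$, let $\fix(\gamma)$ be
its number of fixed points, let $\fpr(\gamma)=\fix(\gamma)/|X|$, and
let $\cyc(\gamma)$ be its number of cycles divided by $|X|$. We add the
set as a subscript when necessary. If $\gamma$ has order $\nu$ then
\begin{equation} \label{burnside}
 \cyc(\gamma)=\frac{1}{\nu}\sum_{k=0}^{\nu-1}\fpr(\gamma^k).
\end{equation}

If $M \leq N$ is normal in $\Gamma$ then $\Gamma$ acts on the set $X/M$
of $M$-orbits, and $N/M$ is regular on this set. Thus $X/M$ corresponds
to an intermediate field of $L/K$ which is again Hopf-Galois over $K$.

\begin{lemma} \label{fixed}
Let $\gamma \in \Gamma$, and let $M \leq N$ be normal in $\Gamma$.
\begin{itemize}
\item[(i)] If $\gamma$ has a fixed point then its fixed points form one
orbit of $C_N(\gamma)$, so that $\fpr(\gamma)=1/|N:C_N(\gamma)|$. In
particular, $\fpr(\gamma) \leq \frac12$ whenever $\gamma \neq 1$.
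\item[(ii)] Either $\fpr_X(\gamma)=\fpr_{X/M}(\gamma)$ or
$\fpr_X(\gamma) \leq \frac12 \fpr_{X/M}(\gamma)$.
\item[(iii)] If $\gamma$ centralises $M$ and has a fixed point on
$X/C_N(M)$, then $\gamma$ acts trivially on $X/C_N(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\gamma\xi=\xi$ then $\gamma(\eta\xi)=(\gamma\eta\gamma^{-1})\xi$
for $\eta \in N$, which gives (i). For (ii), we may assume that
$\gamma$ has a fixed point on $X$. We then apply (i) to both sets,
noting that $C_N(\gamma)$ is a subgroup of the preimage of
$C_{N/M}(\gamma)$. In (iii), the elements $\eta$ and
$\gamma\eta\gamma^{-1}$ induce the same automorphism of $M$ for each
$\eta \in N$. So $\gamma$ centralises $N/C_N(M)$, and we apply (i) to
$X/C_N(M)$.
\end{proof}

From now on, all fields $K$, $L$, $E$, \dots\ are function fields in
one variable over $\CC$. We write $g_K$ for the genus of $K$, we put
$g=g_L$, and we define
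$$ \kappa(L/K)=\frac{2g_L-2}{[L:K]}. $$
The inequality $n \leq 84(g-1)$ then reads $\kappa(L/K) \geq 1/42$. Let
$\gamma_1, \ldots, \gamma_r \in G$ generate inertia groups above the
$r$ places of $K$ which ramify in $E$. The cycle lengths of the
$\gamma_i$ on $X$ are the ramification indices of $L/K$ above these
places, and the Riemann-Hurwitz formula says that
\begin{equation} \label{RH}
 \kappa(L/K)=2g_K-2+\sum_{i=1}^r \bigl(1-\cyc(\gamma_i)\bigr).
\end{equation}
When $g_K=0$, the $\gamma_i$ may be chosen to generate $G$ and to
satisfy $\gamma_1 \cdots \gamma_r=1$; see \cite{Vol}. In that case the
list of their orders is called the {\em signature} of $E/K$.

For $e_1, \ldots, e_r \in \{1,2,\ldots\} \cup \{\infty\}$, put
$$ \kappa(e_1,\ldots,e_r)=-2+\sum_{i=1}^r \Bigl(1-\frac{1}{e_i}\Bigr). $$
If $E/K$ has signature $(e_1,\ldots,e_r)$ then this is $\kappa(E/K)$.
We disregard entries equal to $1$, and the order of the entries. The
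following facts are classical.

\begin{lemma} \label{sig}
Let $\kappa=\kappa(e_1,\ldots,e_r)$.
\begin{itemize}
\item[(i)] If $\kappa>0$ then $\kappa \geq 1/42$, with equality only
for $(2,3,7)$.
\item[(ii)] If $\kappa=0$ then the list is $(\infty,\infty)$,
$(2,2,\infty)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. In
particular, every finite entry is at most $6$.
\item[(iii)] If $\kappa<0$ then any group generated by elements of
orders $e_1, \ldots, e_r$ with product $1$ is finite.
\end{itemize}
\end{lemma}

We will also use the resulting description of Galois extensions of
small genus \cite{Hur, Klein}.

\begin{lemma} \label{classical}
Let $E/K$ be Galois, with $\kappa(E/K)<1/42$, and suppose that some
ramification index exceeds $6$. Then $E=\CC(x)$ for some $x$ such that
$K=\CC(x^m)$ or $K=\CC(x^m+x^{-m})$, where $m$ is the largest
ramification index. The Galois group is accordingly cyclic or dihedral.
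\end{lemma}

\section{Extensions of small genus: some general results}

We begin by bounding the number of branch points.

\begin{lemma} \label{eight}
Let $L/K$ be Hopf-Galois with $\kappa(L/K)<1/4$. Then either $g_E=1$,
or $g_K=0$ and $r \leq 8$.
\end{lemma}
\begin{proof}
By Lemma \ref{fixed}(i), we have
$\cyc(\gamma_i) \leq \frac12(1+\fpr(\gamma_i)) \leq \frac34$. Hence
$\kappa(L/K) \geq 2g_K-2+r/4$. If $g_K>0$, this forces $g_K=1$ and
$r=0$, and then $g_E=1$.
\end{proof}

The rest of this section concerns the signature $(2,3,7)$, which is
responsible for the error term in our version of Hurwitz's theorem.

\begin{lemma} \label{H2}
Let $D$ be a group generated by three elements, and let $M$ be a finite
normal subgroup such that $D/M$ is free. Then
$|H^2(D,\CC^\times)| \leq |M|^4$.
\end{lemma}
\begin{proof}
If $M=1$ then $H^2(D,\CC^\times)=0$. Otherwise, let $V \leq M$ be a
minimal normal subgroup of $D$, and put $V^*=\Hom(V,\CC^\times)$. The
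Lyndon-Hochschild-Serre spectral sequence gives
$$ |H^2(D,\CC^\times)| \leq |H^2(D/V,\CC^\times)| \cdot |H^1(D/V,V^*)|
   \cdot |H^2(V,\CC^\times)^D|. $$
The first factor is at most $|M/V|^4$ by induction. The second is at
most $|V|^3$, because a cocycle is determined by its values on
generators. It remains to show that the third is at most $|V|$.

If $V$ is abelian then $H^2(V,\CC^\times)$ is the group of alternating
bicharacters of $V$, so its invariants embed in $\Hom_D(V,V^*)$. As $V$
is irreducible, a $D$-homomorphism $V \to V^*$ is determined by its
value on one non-trivial element. If $V=S^k$ for a non-abelian simple
group $S$, then $H^2(V,\CC^\times)=H^2(S,\CC^\times)^k$, and $D$
permutes the factors transitively. The number of invariants is then at
most the order of the Schur multiplier of $S$, which is less than $|S|$
for every finite simple group \cite{Atlas}.
\end{proof}

\begin{proposition} \label{fix-bound}
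Let $L/K$ be Hopf-Galois. Suppose that $G=\langle t,t' \rangle$, and
also that $G=\langle t,t_2,t_3 \rangle$ for some conjugates $t_2$,
$t_3$ of $t$ in $G$. Then $\fix(t) \leq n^{24/25}$.
\end{proposition}
\begin{proof}
We may assume that $t$ fixes a point. Let $H$ be the stabiliser of this
point in $\Gamma$, so that $\Gamma=N \rtimes H=GH$. Put $a=|N:C_N(t)|$.
Since $\fix(t)=n/a$, we must show that $n \leq a^{25}$.

For $k=2$, $3$, the element $t_k$ has a fixed point, so it is conjugate
under $N$ to some $h_k \in H$. Then $t_kh_k^{-1}$ lies in
$[N,\Gamma] \leq N$. This has two consequences. First, $[N,\Gamma]H$
contains $G$ and is therefore transitive, so $[N,\Gamma]=N$. Second,
$t$, $h_2$, $h_3$ generate $H \cong \Gamma/N$, so the five elements
$t$, $t_2$, $t_3$, $h_2$, $h_3$ generate $\Gamma$. They are all
conjugate in $\Gamma$, and hence $Z=C_N(\Gamma)$ has index at most
$a^5$ in $N$.

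Write $t'=\eta h$ with $\eta \in N$ and $h \in H$. Then
$H=\langle t,h \rangle$. The $H$-conjugates of $\eta$ generate a
subgroup $N_0$ of $N$ such that $N_0H$ contains $G$, so $N_0=N$. Let a
free group $F$ of rank $2$ act on $N$ via a surjection $F \to H$. Then
$D=N \rtimes F$ is generated by three elements, and $Z$ is a central
subgroup of $D$ contained in $[D,D]$. By the inflation-restriction
sequence, $\Hom(Z,\CC^\times)$ embeds in $H^2(D/Z,\CC^\times)$. Lemma
\ref{H2} now gives $|Z| \leq |N/Z|^4$, whence
$n \leq |N/Z|^5 \leq a^{25}$.
\end{proof}

\begin{theorem} \label{237}
Let $L/K$ be a Hopf-Galois extension such that $g_K=0$ and $E/K$ has
signature $(2,3,7)$. Then
$$ 0 \leq n-84(g-1) \leq 85\, n^{24/25}. $$
\end{theorem}
\begin{proof}
Let $\gamma_1$, $\gamma_2$, $\gamma_3$ have orders $2$, $3$, $7$. From
(\ref{burnside}) and (\ref{RH}) we obtain
\begin{equation} \label{excess}
 n-84(g-1)=21\,\fix(\gamma_1)+28\,\fix(\gamma_2)+36\,\fix(\gamma_3).
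\end{equation}
Let $t$ be one of the $\gamma_i$, and let $t' \neq t$ be $\gamma_1$ or
$\gamma_2$. Then $G=\langle t,t' \rangle$. There are at most three
conjugates of $t$ under $\langle t' \rangle$, and they generate a
normal subgroup with cyclic quotient. Since $2$, $3$, $7$ are pairwise
coprime, $G$ is perfect, so this subgroup is $G$. Thus Proposition
\ref{fix-bound} applies to each $\gamma_i$.
\end{proof}

We next show that the difference in (\ref{excess}) can indeed be large.

\begin{proposition} \label{examples}
Let $\theta<\frac12$. There are almost classically Galois extensions of
arbitrarily large genus $g$ with $n>84(g-1)+g^\theta$.
\end{proposition}
\begin{proof}
Let $q \equiv 1 \pmod 7$ be prime. By \cite{Mac}, there is a Galois
extension $E_0/K$ with $g_K=0$, with signature $(2,3,7)$, and with
group $S=\PSL_2(q)$. The genus of $E_0$ is $g_0=1+|S|/84$. An
involution $s \in S$ fixes $|C_S(s)|/2 \leq (q+1)/2$ places of $E_0$.
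So if $g_1$ is the genus of its fixed field, then
$g_1/g_0 \to \frac12$ as $q \to \infty$. Fix $q$ with
$\theta<g_1/g_0<1$.

Let $p$ be a prime not dividing $|S|$, and let $E$ be the maximal
unramified abelian extension of $E_0$ of exponent $p$. Then $E/K$ is
Galois of signature $(2,3,7)$. By the Schur-Zassenhaus theorem its
group is $N \rtimes S$, where $N \cong \F_p^{2g_0}$ is the first
homology group mod $p$ of the curve belonging to $E_0$. We have
$|C_N(s)|=p^{2g_1}$. In particular $S$ acts faithfully on $N$, so the
fixed field $L$ of $S$ has normal closure $E$, and $L/K$ is almost
classically Galois of degree $n=p^{2g_0}$. Since $n$ is odd, $\gamma_1$
has a fixed point, and so $\fix(\gamma_1)=n^{g_1/g_0}$. The result
follows from (\ref{excess}) and Theorem \ref{237} on letting
$p \to \infty$.
\end{proof}

\begin{remark}
Starting instead from the Klein quartic, with $S=\PSL_2(7)$, we obtain
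for each prime $p>7$ an extension of degree
$n=p^6=84(g-1)+49p^2+36$.
\end{remark}

\section{Six families of rational functions}

Let $m \geq 3$, let $x$ be transcendental over $\CC$, and put
$$ u=x^m, \qquad w=\frac{u-1}{u+1}. $$
We consider the extensions $L/K$ in Table \ref{families}. In case (A),
$q$ is any rational function of degree $2$ such that the non-trivial
automorphism of $\CC(u)/\CC(q(u))$ does not preserve the pair of places
$\{0,\infty\}$. In cases (C) and (C$'$), $a$ is any complex number
other than $0$ and $1$. We say that $m$ is {\em split} if it has no
prime factor congruent to $3$ mod $4$.

\begin{table}[ht]
\centerline{
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|} \hline
 Key & $L$ & Generator of $K$ & Degree & Hopf-Galois when \\ \hline
 (A) & $\CC(x)$ & $q(u)$ & $2m$ & always \\
 (B) & $\CC(x)$ & $(u^3-3u+1)/(u^2-u)$ & $3m$ &
      $m \mid t^2+t+1$ for some $t \in \Z$ \\
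 (C) & $\CC(x)$ & $w^2+aw^{-2}$ & $4m$ & always \\
 (C$'$) & $\CC(x+x^{-1})$ & $w^2+aw^{-2}$ & $2m$ & always \\
 (D) & $\CC(x)$ & $w^4$ & $4m$ & $m$ is split, $8 \nmid m$ \\
 (D$'$) & $\CC(x+x^{-1})$ & $w^4$ & $2m$ & $m$ is split, $4 \nmid m$ \\
\hline
\end{tabular}
}
\vskip3mm
\caption{The six families} \label{families}
\end{table}

In each case, $K$ is the fixed field of an abelian group $\Delta$ of
automorphisms of $\CC(u)$. Let $\iota$ be the automorphism
$u \mapsto u^{-1}$, so that $\iota(w)=-w$. In case (A),
$\Delta=\langle\sigma\rangle$ has order $2$. In case (B),
$\Delta=\langle\sigma\rangle$ has order $3$, where $\sigma(u)=1/(1-u)$,
and we have $u\,\sigma(u)\,\sigma^2(u)=-1$. In cases (C) and (C$'$),
$\Delta=\langle\sigma,\iota\rangle \cong C_2 \times C_2$, where
$\sigma(w)=\sqrt{a}/w$. In cases (D) and (D$'$),
$\Delta=\langle\sigma\rangle$ has order $4$, where $\sigma(w)=iw$ and
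$\sigma^2=\iota$.

Let $y^m=\sigma(u)$. The function $\sigma(u)$ has a simple zero or pole
outside $\{0,\infty\}$, so $\CC(x,y)/\CC(u)$ is a Kummer extension with
group $U \cong (\Z/m)^2$. The field $\CC(x,y)$ contains the $m$th roots
of all the conjugates of $u$, and it is the normal closure $E$ of
$L/K$. Three or four places ramify in $E/\CC(u)$, so $E$ has genus
$\frac12(m-1)(m-2)$ or $(m-1)^2$.

We extend $\sigma$ to $E$ by setting $\sigma(x)=y$ and
$$ \sigma(y)=\begin{cases} x & \mbox{in cases (A), (C), (C$'$),} \\
   \omega/(xy) & \mbox{in case (B), where } \omega^m=-1, \\
   x^{-1} & \mbox{in cases (D), (D$'$).} \end{cases} $$
When $\iota \in \Delta$, we extend it by inverting both $x$ and $y$. In
this way $G=U \rtimes \Delta$. Fix a primitive $m$th root of unity
$\zeta$, and let $\tau \in U$ be given by $\tau(x)=x$,
$\tau(y)=\zeta y$. We identify $X$ with the set of conjugates of $x$,
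or of $x+x^{-1}$, as appropriate.

\begin{lemma} \label{dihedral}
Let $F$ be a finite abelian group. There is a regular group of
permutations of $\Z/2 \times F$ which is normalised by all the
permutations
$$ (e,v) \mapsto (e+e_0,\ \alpha(v)+c_e), \qquad
   e_0 \in \Z/2, \quad \alpha \in \Aut(F), \quad c_0,c_1 \in F. $$
\end{lemma}
\begin{proof}
Define $\rho_c(e,v)=(e,v+(-1)^ec)$ for $c \in F$, and $s(e,v)=(e+1,v)$.
Then $s\rho_cs=\rho_{-c}$, so these permutations generate a transitive
group $N$ of order $2|F|$. It is clearly normalised by $\Aut(F)$. The
permutation $(e,v) \mapsto (e,v+c_e)$ commutes with each $\rho_c$, and
conjugates $s$ to $s\rho_{c_1-c_0}$.
\end{proof}

\begin{proposition} \label{two-blocks}
In cases (A), (C), (C$'$), (D) and (D$'$), the extension $L/K$ is
Hopf-Galois if and only if the condition in Table \ref{families} holds.
\end{proposition}
\begin{proof}
Put $F=\Z/m \times \Z/2$ in cases (C) and (D), and $F=\Z/m$ otherwise.
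We identify $X$ with $\Z/2 \times F$ as follows. In case (A), the point
$(0,k)$ is $\zeta^kx$. In cases (C$'$) and (D$'$), it is
$\zeta^kx+(\zeta^kx)^{-1}$. In cases (C) and (D), the point $(0,(k,l))$
is $(\zeta^kx)^{(-1)^l}$. The points $(1,v)$ are obtained on replacing
$x$ by $y$.

Elements of $U$ then act by a translation on each half of $X$. When
$\iota \in \Delta$, it acts as $(e,v) \mapsto (e,v_0-v)$, where
$v_0=(0,1)$ in cases (C) and (D), and $v_0=0$ otherwise. In cases (A),
(C) and (C$'$) we have $\sigma(e,v)=(e+1,v)$, so $L/K$ is Hopf-Galois
by Lemma \ref{dihedral}.

In cases (D) and (D$'$), we claim that $L/K$ is Hopf-Galois if and only
if $F$ has an automorphism $\alpha$ with $\alpha^2=-1$. Here
$\sigma(0,v)=(1,v)$ and $\sigma(1,v)=(0,v_0-v)$. Given $\alpha$,
relabel each point $(1,v)$ as $(1,\alpha(v))$. Then $U$ still acts by
translations, while $\sigma(0,v)=(1,\alpha(v))$ and
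$\sigma(1,v)=(0,\alpha(v)+v_0)$. So Lemma \ref{dihedral} applies again.

Conversely, let $G$ normalise a regular group $N$. The fixed points of
$\tau$ form the set $\{0\} \times F$, so $P=C_N(\tau)$ is the subgroup
of $N$ preserving both halves of $X$. Thus $P$ has index $2$ and is
normalised by $G$. As $U$ is generated by $\tau$ and
$\sigma\tau\sigma^{-1}$, it centralises $P$. For
$\eta \in N \setminus P$, the map
$\upsilon \mapsto \upsilon\eta\upsilon^{-1}\eta^{-1}$ is therefore a
homomorphism $U \to P$ with kernel $C_U(N)$. The group
$\overline{U}=U/C_U(N)$ has order dividing $|F|$. It has exponent $m$,
since $\langle\tau\rangle \cap C_U(N)=1$ by Lemma \ref{fixed}(i). So
$\overline{U}$ is isomorphic to $\Z/m$ or to $F$. Conjugation by
$\sigma$ is an automorphism of $\overline{U}$ with square $-1$, and in
either case we obtain such an automorphism of $F$. This proves the
claim.

Finally, $-1$ is a square mod $m$ exactly when $m$ is split and
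$4 \nmid m$. The group $\Z/2^k \times \Z/2$ has an automorphism with
square $-1$ when $k \leq 2$, since for $k=2$ it is isomorphic to
$\Z[i]/(2+2i)$. It has none when $k \geq 3$, since its subgroup of
doubles is then cyclic of order at least $4$.
\end{proof}

\begin{proposition} \label{three-blocks}
In case (B), the extension $L/K$ is Hopf-Galois if and only if
$t^2+t+1 \equiv 0 \pmod m$ for some integer $t$.
\end{proposition}
\begin{proof}
Given $t$, we label the point $\zeta^k\sigma^e(x)$ by
$(e,t^{-e}k) \in \Z/3 \times \Z/m$. Then $\sigma(e,v)=(e+1,t^{-1}v)$.
Since $x\,\sigma(x)\,\sigma^2(x)$ is constant, each $\upsilon \in U$
acts as $(e,v) \mapsto (e,v+c_e)$, where
$c_{e-1}+tc_e+t^2c_{e+1}=0$ for all $e$. Equivalently,
$c_{e+1}-c_e=t(c_e-c_{e-1})$. Define $\rho(e,v)=(e,v+t^e)$ and
$s(e,v)=(e+1,v)$. These generate a regular group $N$ of order $3m$,
which is normalised by $\sigma$. Moreover $\upsilon$ commutes with
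$\rho$, and $\upsilon s\upsilon^{-1}=s\rho^{c_1-c_0}$. So $G$
normalises $N$.

Conversely, let $G$ normalise a regular group $N$, and identify $N$
with $X$ via $\eta \mapsto \eta(x)$. Then $\tau$ becomes an
automorphism of $N$, whose fixed points form a subgroup $P$ of index
$3$. Its other two orbits $X_1$, $X_2$ have size $m$. Each of them is
the set of fixed points of a conjugate of $\tau$, and so is a coset of
a subgroup of $N$ by Lemma \ref{fixed}(i).

Suppose that $P$ is not normal in $N$. The quotient of $N$ by the core
of $P$ is then $S_3$. The elements mapping to $3$-cycles form a
$\tau$-stable set of size $m$ disjoint from $P$, which must be $X_1$ or
$X_2$. This is impossible, as the two $3$-cycles do not form a coset in
$S_3$. So $P$ is normal. The image of $X_1$ in $N/P$ is a coset not
containing the identity, and hence $X_1=P\eta$ for some $\eta$. Write
$\tau(\eta)=c\eta$ with $c \in P$. Then $\tau^k(\eta)=c^k\eta$, so $c$
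generates $P$, and $\eta c\eta^{-1}=c^t$ for some $t$. Since
$\eta^3 \in P$, we have $\eta^3=\tau(\eta^3)=c^{1+t+t^2}\eta^3$, as
required.
\end{proof}

\begin{remark}
For $m=7$, the group $G$ in case (B) is the permutation group
$\F_7^2 \rtimes_1 C_3$ of degree $21$ found in \cite{BML}. It is the
smallest group in that paper for which the corresponding extensions are
Hopf-Galois without being almost classically Galois.
\end{remark}

\section{Extensions of large degree}

In \S\S\ref{limit}--\ref{identify} we fix a sequence of Hopf-Galois
extensions $L/K$ such that
\begin{equation} \label{hyp}
 n \to \infty, \qquad \kappa(L/K)<1/42, \qquad g_E \geq 2.
\end{equation}
Our aim is to show that some term of the sequence either has normal
closure of signature $(2,3,7)$ or appears in Table \ref{families}.

We suppress the index of the sequence. Limits, the symbols $o$ and $O$,
and the words ``bounded'' and ``constant'' all refer to this index. We
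pass freely to subsequences. Thus we may assume that a given sequence
of positive integers is constant or tends to infinity, and that a
statement which holds for all late terms holds for all terms.

\subsection{The limiting signature} \label{limit}

By Lemma \ref{eight}, we have $g_K=0$ and $r \leq 8$. Allowing some of
the inertia generators to be trivial, we regard every group $G$ in the
sequence as a quotient of the one group
$$ \Phi=\langle \gamma_1,\ldots,\gamma_8 :
   \gamma_1\cdots\gamma_8=1 \rangle. $$
As $\Phi$ is countable, a diagonal argument allows us to assume that
$\fpr(\gamma)$ converges for every $\gamma \in \Phi$. Call $\gamma$
{\em thick} if the limit is positive. By Lemma \ref{fixed}(i), a thick
element eventually has a fixed point, and its centraliser in $N$ has
bounded index. Let $R$ be the normal subgroup of $\Phi$ generated by
the thick elements, and let $e_i$ be the order (possibly infinite) of
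$\gamma_i$ in $\Phi/R$.

By the {\em period} of a point under a permutation, we mean the length
of its cycle.

\begin{lemma} \label{cycles}
Consider a sequence of permutations $\gamma$ of finite sets $\Omega$,
with subsets $Y$ of size $\varphi|\Omega|$, where $\varphi$ is
constant. Let $e$ be a constant positive integer. Suppose that, for
each fixed $k$, only $o(|\Omega|)$ points outside $Y$ have period $k$,
and only $o(|\Omega|)$ points altogether have period $k$ if
$e \nmid k$. Then
$$ \frac{\fpr(\gamma^e)}{e} \leq \cyc(\gamma) \leq
   \frac{\varphi+\fpr(\gamma^e)}{2e}+o(1). $$
\end{lemma}
\begin{proof}
The number $\cyc(\gamma)$ is the average over $\Omega$ of the
reciprocal of the period, which gives the first inequality. The points
outside $Y$ contribute $o(1)$ to this average. With $o(|\Omega|)$
exceptions, a point of $Y$ has period $e$ if it is fixed by $\gamma^e$,
and period at least $2e$ if it is not. This gives the second.
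\end{proof}

\begin{proposition} \label{trichotomy}
Either $E/K$ has signature $(2,3,7)$, or $\kappa(e_1,\ldots,e_8)<0$. In
the latter case, $R$ has finite index in $\Phi$.
\end{proposition}
\begin{proof}
If $e_i=\infty$ then no positive power of $\gamma_i$ is thick, so
$\cyc(\gamma_i) \to 0$. If $e_i$ is finite then $\gamma_i^k$ can be
thick only when $e_i \mid k$, so Lemma \ref{cycles} applies with $Y=X$
and $e=e_i$. Either $\gamma_i^{e_i}$ acts trivially on $X$, and then
$\cyc(\gamma_i) \to 1/e_i$, or $\fpr(\gamma_i^{e_i}) \leq \frac12$, and
then $\cyc(\gamma_i) \leq 3/(4e_i)+o(1)$. Let $I$ be the set of $i$ for
which $e_i$ is finite and the second alternative holds. By (\ref{RH})
and (\ref{hyp}),
\begin{equation} \label{budget}
 \kappa(e_1,\ldots,e_8)+\sum_{i \in I}\frac{1}{4e_i} \leq \frac{1}{42}.
\end{equation}

If $\kappa(e_1,\ldots,e_8)>0$ then, by Lemma \ref{sig}(i), the $e_i$
form the list $(2,3,7)$ and $I$ is empty. As $G \neq 1$, it follows
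that $E/K$ has signature $(2,3,7)$. If $\kappa(e_1,\ldots,e_8)=0$ then
each term of the sum in (\ref{budget}) is at least $1/24$ by Lemma
\ref{sig}(ii), so $I$ is again empty. Each $\gamma_i$ then has order at
most $e_i$ in $G$, so $\kappa(E/K) \leq 0$, contrary to (\ref{hyp}).
The last assertion is Lemma \ref{sig}(iii).
\end{proof}

\subsection{An abelian subgroup of bounded index}

Until the end of \S\ref{identify} we assume that
$\kappa(e_1,\ldots,e_8)<0$.

\begin{proposition} \label{abelian}
There is an abelian subgroup $A$ of $N$, normal in $\Gamma$, with the
following properties:
\begin{itemize}
\item[(i)] $d=|N:A|$ is constant, and $|\Gamma:C_\Gamma(A)|$ is
bounded;
\item[(ii)] there are numbers $\varepsilon \to 0$ such that
$|C_A(\gamma)| \leq \varepsilon|A|$ for all
$\gamma \in \Gamma \setminus C_\Gamma(A)$;
\item[(iii)] $A$ has a bounded number of generators.
\end{itemize}
Moreover, $|\Gamma|=O(n^2)$.
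\end{proposition}
\begin{proof}
Having finite index in $\Phi$, the group $R$ is finitely generated, and
so it is generated by finitely many thick elements. Hence $C_N(R)$ has
bounded index in $N$, and so does its core $D$ in $N$. Since $R$ is
normal in $\Phi$, the subgroup $D$ is normal in $\Gamma$. By Lemma
\ref{fixed}(iii), our thick generators of $R$ act trivially on
$X/C_N(D)$. As $\Phi$ is transitive on this set, we get
$|N:C_N(D)| \leq |\Phi:R|$. Thus the centre $A_0=D \cap C_N(D)$ of $D$
has bounded index in $N$. Both $A_0$ and $R$ centralise $A_0$, so
$Q=\Gamma/C_\Gamma(A_0)$ has bounded order.

We may identify all the groups $Q$ in the sequence with one group, and
assume that, for each $\gamma \in Q$, the index $|A_0:C_{A_0}(\gamma)|$
is constant or tends to infinity. The elements for which it is constant
form a normal subgroup $Q_0$ of $Q$. Then $A=C_{A_0}(Q_0)$ is normal in
$\Gamma$, has bounded index in $A_0$, and satisfies (i) and (ii).

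Let $T$ be the group of elements of $\Gamma$ which centralise $A$ and
act trivially on $X/A$. It is a normal subgroup of bounded index. On a
given $A$-orbit, each element of $T$ agrees with an element of $A$, and
this defines a homomorphism $T \to A$. Now $T \cap G$ is normal of
bounded index in $G$, so it has a bounded number of generators and a
bounded number of orbits on $X$, all of the same size. Its image in $A$
therefore has bounded index, which proves (iii).

Finally, the stabiliser $T_0$ of a point in $T$ has index at most
$|A|$. It acts faithfully on $N$ by conjugation, and it centralises
both $A$ and $N/A$. So $T_0$ embeds in the group of cocycles
$Z^1(N/A,A)$, whose order is at most $|A| \cdot |H^1(N/A,A)|$. The
group $H^1(N/A,A)$ is killed by $d$, and it has a bounded number of
generators by (iii), so its order is bounded. Hence
$|\Gamma|=O(|A|^2)$.
\end{proof}

We now repeat the argument of Proposition \ref{trichotomy}, keeping
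track of the points whose periods tend to infinity.

\begin{proposition} \label{zero}
We have $\kappa(L/K) \to 0$, and the largest ramification index of
$L/K$ tends to infinity.
\end{proposition}
\begin{proof}
Put $B=C_N(A)$. Let $R'$ be the normal subgroup of $\Phi$ consisting of
the elements which centralise $A$ and act trivially on $X/B$. It has
bounded index, so we may assume that it is constant. A thick element
centralises $A$ by Proposition \ref{abelian}(ii), and then lies in $R'$
by Lemma \ref{fixed}(iii). So $R \leq R'$. Thus the order $f_i$ of
$\gamma_i$ in $\Phi/R'$ divides $e_i$, and
\begin{equation} \label{f-neg}
 \kappa(f_1,\ldots,f_8)<0.
\end{equation}
Put $\delta_i=\gamma_i^{f_i}$.

We first construct a large quotient of $X$ on which the cycles of
$\delta_i$ are all either trivial or long. As $A$ is central in $B$, of
index dividing $d$, the map $\beta \mapsto \beta^d$ is a homomorphism
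$B \to A$ \cite[10.1.3]{Rob}. It commutes with conjugation by $\Gamma$.
For $\xi \in X$, write $\delta_i\xi=\beta\xi$ with $\beta \in B$, and
set $\psi_i(\xi)=\beta^d$. Replacing $\xi$ by $\eta\xi$, for
$\eta \in B$, replaces $\beta$ by
$(\delta_i\eta\delta_i^{-1})\beta\eta^{-1}$. Since $\delta_i$
centralises $A$, this leaves $\psi_i(\xi)$ unchanged. So $\psi_i$ is a
function on $X/B$. This set has at most $d$ elements, and we may assume
that the order of each of the values of each $\psi_i$ is constant or
tends to infinity. Let $h$ be the product of the constant orders, and
put
$$ M=\{\beta \in B : \beta^{dh}=1\}, \qquad X'=X/M. $$
Then $M$ is a normal subgroup of $\Gamma$. The map
$\beta \mapsto \beta^{dh}$ identifies $B/M$, compatibly with the action
of $\Gamma$, with a subgroup of $A$ containing $A^{dh}$. This subgroup
has bounded index by Proposition \ref{abelian}(iii). In particular,
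$|X'| \to \infty$.

Since $\delta_i$ centralises $B/M$, it acts on the $B$-orbit in $X'$ of
the image of $\xi$ as the element $\beta M$. The order of this element
is that of $\psi_i(\xi)^h$, so it equals $1$ or tends to infinity.
Hence $\fpr_{X'}(\delta_i)$ is constant, and the periods under
$\gamma_i$ of the points of $X'$ not fixed by $\delta_i$ tend to
infinity. By Lemma \ref{fixed}(i), we may write
$\fpr_{X'}(\delta_i)=1/a_i$, where $a_i$ is a positive integer or
$\infty$. Put $\ell_i=a_if_i$.

Suppose that $f_i \nmid k$, so that $\gamma_i^k \notin R'$. If
$\gamma_i^k$ centralises $A$, then it has no fixed point on $X/B$ by
Lemma \ref{fixed}(iii). If not, then the index of its centraliser in
$B/M$ tends to infinity by Proposition \ref{abelian}(ii). In both cases
$$ \fpr_X(\gamma_i^k) \leq \fpr_{X'}(\gamma_i^k) \to 0. $$
We may therefore apply Lemma \ref{cycles}, with $e=f_i$ and
$\varphi=1/a_i$, to the set of fixed points of $\delta_i$ in $X'$, and
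also to its preimage in $X$.

The first application gives $\cyc_{X'}(\gamma_i) \to 1/\ell_i$. If $L'$
is the field corresponding to $X'$, then
$\kappa(L'/K) \geq -2/|X'|$, so (\ref{RH}) shows that
\begin{equation} \label{l-nonneg}
 \kappa(\ell_1,\ldots,\ell_8) \geq 0.
\end{equation}
The second application, together with Lemma \ref{fixed}(ii), shows that
either $\cyc_X(\gamma_i) \to 1/\ell_i$, or $\ell_i$ is finite and
$\cyc_X(\gamma_i) \leq 3/(4\ell_i)+o(1)$. If $J$ is the set of $i$ for
which the second alternative holds, then
\begin{equation} \label{budget2}
 \kappa(\ell_1,\ldots,\ell_8)+\sum_{i \in J}\frac{1}{4\ell_i}
 \leq \frac{1}{42}.
\end{equation}

Suppose that the inequality (\ref{l-nonneg}) is strict. Then the
$\ell_i$ form the list $(2,3,7)$. As $f_i$ divides $\ell_i$, it follows
from (\ref{f-neg}) that at most two of the $f_i$ exceed $1$, and these
are coprime. The relation $\gamma_1\cdots\gamma_8=1$ then forces
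$R'=\Phi$. So every $f_i$ is $1$, and $X/B$ is a single point, so that
every $a_i$ is $1$ or $\infty$. This contradicts the values of the
$\ell_i$.

Hence $\kappa(\ell_1,\ldots,\ell_8)=0$. By (\ref{budget2}) and Lemma
\ref{sig}(ii), the set $J$ is empty, and so $\kappa(L/K) \to 0$.
Comparing with (\ref{f-neg}), we see that $a_i>1$ for some $i$. Then
$\gamma_i$ has cycles on $X'$, and therefore on $X$, whose lengths tend
to infinity.
\end{proof}

\subsection{Identifying the extensions} \label{identify}

Let $G_1$ be the stabiliser in $G$ of the $A$-orbit $X_1$ containing
the inclusion $L \hookrightarrow E$, and let $L_1$ be its fixed field.
Then $L_1 \subseteq L$ and $[L_1:K]=d$. Let $E_1 \subseteq E$ be the
normal closure of $L/L_1$, so that $\Gal(E_1/L_1)$ is the group induced
by $G_1$ on $X_1$.

\begin{proposition} \label{power}
The group $\Gal(E_1/L_1)$ is cyclic or dihedral. There are $x \in E$
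and integers $m \to \infty$ such that $L=\CC(x)$ or $L=\CC(x+x^{-1})$,
and such that $K$ is a subfield of $\CC(x^m)$ of index at most $2d$.
\end{proposition}
\begin{proof}
By Lemma \ref{fixed}(i), applied to the regular group $A$ on $X_1$, and
by Proposition \ref{abelian}(ii), a non-trivial element of
$\Gal(E_1/L_1)$ fixes at most $\varepsilon|X_1|$ points of $X_1$. So by
(\ref{burnside}), an element $\gamma$ of order $\nu$ in this group has
$\cyc_{X_1}(\gamma) \leq 1/\nu+\varepsilon$. At most $8d$ places of
$L_1$ ramify in $E_1$. Applying (\ref{RH}) to $E_1/L_1$ and to $L/L_1$,
we find that
$$ \kappa(E_1/L_1) \leq \kappa(L/L_1)+8d\varepsilon
   = d\,\kappa(L/K)+8d\varepsilon. $$
By Proposition \ref{zero}, the right-hand side tends to $0$, and the
largest ramification index $m$ of $E_1/L_1$ tends to infinity. So Lemma
\ref{classical} gives $E_1=\CC(x)$, with $L_1=\CC(x^m)$ or
$L_1=\CC(x^m+x^{-m})$. The subgroup $\Gal(E_1/L)$ has trivial core in
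$\Gal(E_1/L_1)$. It is therefore trivial, or generated by a reflection
$x \mapsto c/x$. Multiplying $x$ by a constant, we may take $c=1$.
\end{proof}

Keeping $x$ fixed, we now take $m$ to be as large as possible subject
to $K \subseteq \CC(x^m)$. The conclusions of Proposition \ref{power}
still hold, and $n \leq 2dm$. Put $u=x^m$, let $E_0$ be the normal
closure of $\CC(u)/K$, and let $\Delta=\Gal(E_0/K)$. Then $\Delta$ has
bounded order. Let $\Lambda$ be the subgroup of
$E_0^\times/\CC^\times$ generated by the conjugates of $u$. It embeds
in the group of divisors of $E_0$, so it is free abelian, of some
constant rank $s \geq 1$.

The field $E$ is generated by the conjugates of $x$, which are $m$th
roots of the conjugates of $u$. So $E/E_0$ is a Kummer extension. Its
group $U$ is dual to the image of $\Lambda$ in
$E_0^\times/E_0^{\times m}$, and embeds as a $\Delta$-module in
$\Hom(\Lambda,\mu_m)$, where $\mu_m$ is the group of $m$th roots of
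unity.

\begin{proposition} \label{lattice}
The group $\Delta$ is abelian, so that $E_0=\CC(u)$. Moreover $s=2$,
and $\Delta$ acts faithfully on $\Lambda$.
\end{proposition}
\begin{proof}
If $\sigma \in \Delta$ acts trivially on $\Lambda$ then $\sigma(u)=cu$,
where $c$ is a root of unity, of order $k$ say. Then
$K \subseteq \CC(u^k)$, so $k=1$ by the choice of $m$. Thus the kernel
of the action fixes $u$. Being normal in $\Delta$, it fixes all the
conjugates of $u$, and so it is trivial.

Choose $s$ independent conjugates of $u$, and $s$ places of $E_0$ at
which their valuations form a matrix with determinant $\delta \neq 0$.
The entries of this matrix are bounded, so $\delta$ is bounded.
Reducing the valuations mod $m$, we see that $|U| \geq m^s/|\delta|$.
On the other hand, $|U| \leq |G| \leq |\Gamma|=O(m^2)$ by Proposition
\ref{abelian}. Hence $s \leq 2$. If $s=1$ then every conjugate of $x$
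has the form $cx^{\pm1}$ with $c \in \CC$, so $E=\CC(x)$, contrary to
(\ref{hyp}). Thus $s=2$, and the same inequalities show that $G$ has
bounded index in $\Gamma$.

It follows that $G \cap A$ and $U \cap A$ have bounded index in $A$.
Now $G \cap A$ lies in $G_1$ and acts faithfully on $X_1$. By
Proposition \ref{power}, it is an abelian subgroup of a cyclic or
dihedral group. As its order exceeds $4$, it is cyclic. It is also
normal in $G$, so it is centralised by $[G,G]$. Hence every
$\sigma \in [\Delta,\Delta]$ fixes $U \cap A$ pointwise. If
$\sigma \neq 1$ then $\sigma$ acts on $\Lambda$ as a non-trivial
element of finite order in $\SL_2(\Z)$, so
$1 \leq \det(\sigma-1) \leq 4$, and $\sigma$ fixes at most $4$ elements
of $\Hom(\Lambda,\mu_m)$. Since $|U \cap A| \to \infty$, we conclude
that $[\Delta,\Delta]=1$.
\end{proof}

\begin{proposition} \label{in-table}
After multiplying $x$ by a constant if necessary, $L/K$ is one of the
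extensions in Table \ref{families}.
\end{proposition}
\begin{proof}
We regard $\Delta$ both as a group of M\"obius transformations of $u$
and as a subgroup of $\GL(\Lambda) \cong \GL_2(\Z)$. Since $s=2$, it
does not preserve $\{0,\infty\}$. A non-trivial finite abelian subgroup
of $\GL_2(\Z)$ is isomorphic to $C_2$, $C_3$, $C_2 \times C_2$, $C_4$
or $C_6$, and in the last three cases it contains $-1$. An element of
$\Delta$ acting as $-1$ has the form $u \mapsto c/u$.

If $L=\CC(x+x^{-1})$ then $\Delta$ contains
$\iota: u \mapsto u^{-1}$. As $\Delta$ is abelian, $\iota$ inverts
every conjugate of $u$, and so acts as $-1$. Also
$\Delta \neq \langle\iota\rangle$. Thus $L=\CC(x)$ whenever $\Delta$
has order $2$ or $3$. If $|\Delta|=2$, we are in case (A).

Suppose that $\sigma \in \Delta$ has order $3$. Then
$1+\sigma+\sigma^2$ kills $\Lambda$, so $u\,\sigma(u)\,\sigma^2(u)$ is
constant. Taking divisors, we see that $0$ and $\infty$ lie in the same
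orbit of $\sigma$. An element of $\Delta$ acting as $-1$ would preserve
this orbit and induce a transposition on it, which is impossible since
it commutes with $\sigma$. So $|\Delta|=3$. Rescaling $x$, we may take
the orbit to be $\{0,1,\infty\}$, and we are in case (B).

There remains the possibility that $|\Delta|=4$. Rescaling $x$ if
$L=\CC(x)$, we may assume that $\iota \in \Delta$. In terms of
$w=(u-1)/(u+1)$, the transformations commuting with $\iota$ are
$w \mapsto cw^{\pm1}$. If $\Delta$ is cyclic, it is generated by
$w \mapsto iw$, and we are in case (D) or (D$'$). Otherwise $\Delta$ is
generated by $\iota$ and some $w \mapsto c/w$. The places
$u=0$, $\infty$ are $w=-1$, $1$, so $c \neq \pm1$. We are then in case
(C) or (C$'$), with $a=c^2$.
\end{proof}

\subsection{The main results}

We can now assemble the preceding results.

\begin{theorem} \label{main}
There is an absolute constant $n_0$ with the following property. Let
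$L/K$ be an extension of function fields in one variable over $\CC$, of
degree $n \geq n_0$, which admits a Hopf-Galois structure. Let $E$ be
its normal closure and let $g$ be the genus of $L$. If $n>84(g-1)$ then
one of the following holds:
\begin{itemize}
\item[(i)] $E$ has genus at most $1$;
\item[(ii)] $g=0$, and $L/K$ is one of the extensions in Table
\ref{families}, with $m$ satisfying the condition in the last column;
\item[(iii)] $K$ has genus $0$, the extension $E/K$ has signature
$(2,3,7)$, and $n \leq 84(g-1)+85\,n^{24/25}$.
\end{itemize}
Conversely, every extension as in (ii) admits a Hopf-Galois structure.
\end{theorem}
\begin{proof}
If there were no such $n_0$, there would be a sequence satisfying
(\ref{hyp}) in which no term satisfies (ii) or (iii). By Theorem
\ref{237}, no term would have signature $(2,3,7)$. By Propositions
\ref{two-blocks} and \ref{three-blocks}, no term would appear in Table
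\ref{families}. This contradicts Propositions \ref{trichotomy} and
\ref{in-table}. The converse is contained in Propositions
\ref{two-blocks} and \ref{three-blocks}.
\end{proof}

We enlarge $n_0$ so that $n_0>60$, and so that $n \leq 85(g-1)$ in case
(iii).

\begin{theorem} \label{hurwitz}
There is an absolute constant $c$ such that
$$ n \leq 84(g-1)+c\,g^{24/25} $$
for every Hopf-Galois extension $L/K$ of degree $n$ of function fields
in one variable over $\CC$ for which $L$ has genus $g \geq 2$. The
exponent $24/25$ cannot be replaced by any number less than $\frac12$.
\end{theorem}
\begin{proof}
Cases (i) and (ii) of Theorem \ref{main} do not occur when $g \geq 2$,
so we may take $c=\max(n_0,85^2)$. The last assertion follows from
Proposition \ref{examples}.
\end{proof}

\begin{corollary} \label{metab}
If $L/K$ is Hopf-Galois of degree $n \geq n_0$, and $G$ is not
metabelian, then $n \leq 85(g-1)$. Hence, for each $g \geq 0$, only
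finitely many permutation groups which are not metabelian arise from
Hopf-Galois extensions $L/K$ with $L$ of genus $g$.
\end{corollary}
\begin{proof}
In case (i) of Theorem \ref{main}, $G$ is cyclic or dihedral if
$g_E=0$, and is an extension of an abelian group of translations by a
cyclic quotient if $g_E=1$. In case (ii), $G=U \rtimes \Delta$ with $U$
and $\Delta$ abelian.
\end{proof}

\begin{corollary} \label{polys}
Let $f \in \CC[x]$ have degree $n \geq n_0$. Then $\CC(x)/\CC(f)$ is
Hopf-Galois if and only if, up to composition on both sides with
polynomials of degree $1$, the polynomial $f$ is $x^n$, or the
Chebyshev polynomial $T_n$, or $(x^{n/2}-1)^2$ with $n$ even.
\end{corollary}
\begin{proof}
The first polynomial gives a cyclic extension, the second an almost
classically Galois extension with dihedral group, and the third an
extension in case (A).

For the converse, we look for the extensions in Theorem \ref{main}
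which have $g=0$ and a totally ramified place. If $g_E=1$ then all
ramification indices are at most $6$. If $g_E=0$ then $G$ is cyclic or
dihedral, and the extension is given by $x^n$, $T_n$ or
$x^{n/2}+x^{-n/2}$; the last of these has no totally ramified place. In
Table \ref{families}, a totally ramified place of $L$ must be totally
ramified over $\CC(u)$ if $L=\CC(x)$, and over $\CC(u+u^{-1})$
otherwise. So it is the restriction to $L$ of one of the places
$x=0$, $\infty$. If $L=\CC(x+x^{-1})$, this would make $\{0,\infty\}$
an orbit of $\Delta$, which it is not. If $L=\CC(x)$ then $\Delta$ must
fix $0$ or $\infty$, which happens only in case (A). Replacing $x$ by
$cx^{\pm1}$, we then have $\sigma(u)=2-u$ and $K=\CC((u-1)^2)$.

Thus $f$ is obtained from one of the three polynomials by composing
with M\"obius transformations. These can be taken to fix $\infty$,
since $\infty$ is the only totally ramified place, apart from the place
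$0$ for $x^n$, which is exchanged with $\infty$ by $x \mapsto x^{-1}$.
\end{proof}

\section{Concluding Comments}

We have seen that the mere existence of a Hopf-Galois structure
restricts the genus of an extension of large degree almost as severely
as normality does. Theorem \ref{hurwitz} depends only on the
permutations $\gamma_i$ and on the formula (\ref{RH}). It therefore
holds also for tamely ramified extensions over any algebraically closed
field, since a tame cover of the line lifts to characteristic $0$
\cite[Expos\'e XIII]{SGA}. For wildly ramified extensions, a linear
bound already fails in the Galois case.

Three questions are left open. Our proof gives no value for $n_0$, and
the lists of affine groups of small genus in \cite{MSW} show that there
are many further examples in small degree. The best exponent in Theorem
\ref{hurwitz} lies between $1/2$ and $24/25$, and we have not
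determined it. Finally, the rational functions in case (i) of Theorem
\ref{main} are described in \cite{Pak}. Those of degree greater than
$60$ with $g_E=0$ are all Hopf-Galois, but we have not decided exactly
which of the extensions with $g_E=1$ are.

\end{document}
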